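\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\title{Composihedra of Posets, and a Quotient that is not a Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers \theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\CK}{\mathcal{CK}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dn}{{\downarrow}}
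\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{abstract}
Forcey realized the composihedron, the quotient of the multiplihedron for a strictly associative domain, as the convex hull of points computed from painted trees. We extend his theorem and his coordinates from chains to all finite connected posets. We also realize, for every such poset, the quotient for a strictly associative range. In contrast, we prove that the quotient in which both are strict need not be a polytope. It fails for the poset of vertices and edges of every sufficiently large complete graph. This settles the conjecture of Forcey, Glew and Tapo on the quotients of acyclic poset multiplihedra, and it shows that some order polytopes have no antiprism.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

A homotopy homomorphism has a domain and a range, and either of them may be strictly associative. Each of these hypotheses collapses a part of the multiplihedron. It is easy to say which faces are identified, but there is no general reason for the result to be a convex polytope. For a strict domain the result is the composihedron $\CK(n)$. The main theorem of Forcey's paper \cite{compo} states that $\CK(n)$ is the convex hull of explicit points, one for each class of binary painted trees.

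In that theorem the $n$ factors of a product stand in a row, so they form a chain. Galashin \cite{Gal} defined an associahedron for any connected poset $P$. Forcey, Glew and Tapo \cite{FGT} recently constructed the corresponding multiplihedron $\cJ(P)$, and conjectured that its quotients are also convex polytopes. We decide the question for each of the three quotients:
$$
\xymatrix@R=14pt{
&\cJ(P)\ar@{->>}[dl]_{\text{strict domain}}\ar@{->>}[dr]^{\text{strict range}}\\
\CK(P)\ar@{->>}[dr]&&\CB(P)\ar@{->>}[dl]\\
&\cI(P)
}
$$
\begin{enumerate}
\item The composihedron $\CK(P)$ is always a polytope, and its vertices are found by a rule that reduces to Forcey's when $P$ is a chain (Theorem~\ref{main}).
\item The cubeahedron $\CB(P)$ is always a polytope (Theorem~\ref{cube}).
\item The double quotient $\cI(P)$, which is a cube when $P$ is a chain, is not always a polytope (Theorem~\ref{no}).
\end{enumerate}

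Section~\ref{two} reviews the earlier work. Section~\ref{three} defines the quotients, and section~\ref{four} describes the objects that label their vertices. The three theorems are stated in section~\ref{five} and proved in sections~\ref{six}, \ref{seven} and~\ref{eight}.

The proofs are of different kinds. The composihedron is cut out of the order cone of $P$, and a greedy procedure finds its vertices. The cubeahedron is cut out of the dual cone, by inequalities in which each part of $P$ is allowed to grow with the parts beneath it. A realization of $\cI(P)$ would have to use both cones at once. From it we would obtain polynomials of bounded degree that sort the vertices of any acyclic multigraph on a fixed vertex set. These polynomials would also satisfy certain identities, which we show to be incompatible with sorting.

One matter is left for the future. The last argument passes to a limit, so it does not identify the smallest complete graph that fails, nor the smallest poset.

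\section{Polytopes from chains and posets}\label{two}

\subsection{Associahedron}
Loday \cite{loday} realized Stasheff's associahedron $\cK(n)$ by giving each node of a binary tree the product of the numbers of leaves on its two branches. Galashin \cite{Gal} obtained the associahedron of a poset by truncating an order polytope, in a slight generalization of the sense of Stanley \cite{Stan}. Explicit inequalities were found by Sack \cite{Sack} and by Mantovani, Padrol and Pilaud \cite{MPP}. The latter authors exhibit it as a linear section of a graph associahedron.

\subsection{Multiplihedron}
The multiplihedra of \cite{sta2} were realized as polytopes in \cite{multi}. They were extended to graphs by Devadoss and Forcey \cite{DF}, and to generalized permutahedra by Ardila and Doker \cite{AD}. Other polytopal families containing them are the shuffles of Chapoton and Pilaud \cite{CP} and the higher categorical associahedra of Backman, Bottman and Poliakova \cite{BBP}. The multiplihedron of a poset is realized in \cite{FGT} as a section of a graph multiplihedron.

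\subsection{Quotients of the multiplihedron}
For a chain the three quotients are the composihedron, an associahedron and a cube \cite{compo}. Their analogues for graphs appear in \cite{DF}, and these account for the posets whose Hasse diagram is a tree. For general posets, \cite{FGT} gives a candidate realization that works in low dimensions.

Our Theorem~\ref{main} uses the idea of taking a section from \cite{MPP} and \cite{FGT}. For the weight $3^{|B|}$ its inequalities include the upper inequalities of \cite{DF} and \cite{FGT}. Its proof adapts the uncrossing argument and the greedy algorithm of Edmonds \cite{Ed}.

\subsection{Antiprisms}
It is observed in \cite{FGT} that $\cI(P)$ is the poset of intervals in the face lattice of the order polytope. Lindstr\"om \cite{Lin} asked whether the intervals in the face lattice of a polytope always form the faces of another polytope. The polar of such a polytope is called an \emph{antiprism} of the first. Broadie \cite{Bro} gave a sufficient condition; see also \cite{Pav}. Dobbins \cite{Dob} characterized existence by means of balanced pairs of realizations, and built a $4$-polytope without an antiprism.

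The first step of our Lemma~\ref{form} is a version of Dobbins's characterization. Lemma~\ref{rigid} is an instance of the known rigidity of Lawrence polytopes \cite[Section 6.6]{Zie}. The averaging in section~\ref{eight} is the symmetrization method of Minsky and Papert \cite{MP}. We prove what we need of all three.

\section{Definition by painted pipings}\label{three}

Let $P$ be a poset with $n\ge2$ elements whose Hasse diagram is connected. Let $E$ be the set of edges of that diagram, directed upward. For $x\in\R^E$ and $Z\subseteq E$ we write $x(Z)=\sum_{e\in Z}x_e$. The \emph{components} of $Z$ are the edge sets of the connected components of the graph formed by its edges.

A function $h:P\to\R$ gives a vector $x\in\R^E$ by $x_{p\to q}=h(q)-h(p)$. These vectors form a space $V$ of dimension $n-1$, and
$$C=V\cap\R^E_{\ge0}$$
is the \emph{order cone}. A set $Y\subseteq E$ is \emph{closed} if it is the set of zero coordinates of a point of $C$. Equivalently, contracting $Y$ leaves no loop or directed cycle. Thus $Y$ fails to be closed exactly when it has a \emph{bad cycle}: a cycle of the diagram, traversed in some direction, with all its backward edges in $Y$ and some forward edge outside $Y$.

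The closed sets form a lattice opposite to the face lattice of $C$. The \emph{blocks} of a closed set $Y$ are the sets of elements of its components, together with the remaining single elements of $P$. Its rank $\rk Y$ is $n$ minus the number of blocks, which is the codimension of its face. In a covering relation two blocks merge.

\begin{definition}
A \emph{pipe} is a nonempty connected closed set. A \emph{piping} is a set of pipes such that any two are nested or share no element of $P$, and such that every union of its members is closed.
\end{definition}

We also identify a pipe with its set of elements. The pipes are then the convex connected subposets with at least two elements, and the pipings are those of \cite{Gal,MPP}.

\begin{lemma}\label{graft}
Let $Y$ be closed.
\begin{enumerate}
\item[(a)] A set $Z\subseteq Y$ is closed if and only if its intersection with each component of $Y$ is closed. In particular the components of $Y$ form a piping.
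\item[(b)] Suppose that the components of $Y$ are minimal members of a piping $\cN$, and that $\cN'$ is a piping whose members lie in $Y$. Then $\cN\cup\cN'$ is a piping.
\item[(c)] The components of the members of a chain of closed sets form a piping.
\end{enumerate}
\end{lemma}
\begin{proof}
Every cycle has a backward edge. If all its backward edges are in $Y$, then the whole cycle is in $Y$, and hence in one component. This gives (a).

For (b), let $Z$ be a union of members of $\cN\cup\cN'$. Enlarge each member taken from $\cN'$ to the component of $Y$ containing it. The new union is closed. Each of its components either lies in $Z$ or meets $Z$ in a union of members of $\cN'$, so (a) applies. Part (c) follows by applying (b) down the chain.
\end{proof}

\begin{definition}
A \emph{painted piping} $\pi$ is a piping containing $E$, with each pipe colored red, purple or blue, such that every pipe properly inside a purple or blue pipe is blue. We record:
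\begin{itemize}
\item the set $\cL$ of blue pipes, and its union $X$;
\item the union $Y$ of the blue and purple pipes;
\item the family $\cU$ of all unions of pipes of $\pi$ that contain $Y$.
\end{itemize}
\end{definition}

The least member of $\cU$ is $Y$. The components of the members of $\cU$ are the red pipes and the components of $Y$, so the pair $(\cL,\cU)$ determines $\pi$. By Lemma~\ref{graft}(b), once $\cU$ is given, $\cL$ may be any piping inside $Y$.

The painted pipings label the faces of the multiplihedron $\cJ(P)$ of \cite{FGT}. The members of $\cL$ label the lower facets containing a face, and those of $\cU\setminus\{E\}$ label the upper ones. So the order on $\cJ(P)$ is given by $\pi\le\pi'$ when $\cL\supseteq\cL'$ and $\cU\supseteq\cU'$.

A strict domain makes us forget how the blue region is bracketed, and a strict range does the same for the red region.

\begin{definition}\label{quot}
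The three quotients of $\cJ(P)$ consist of the following data of painted pipings.
\begin{center}
\begin{tabular}{lll}
quotient & elements & order\\ \hline
composihedron $\CK(P)$ & $(X,\cU)$ & $X\supseteq X'$ and $\cU\supseteq\cU'$\\
cubeahedron $\CB(P)$ & $(\cL,Y)$ & $\cL\supseteq\cL'$ and $Y\subseteq Y'$\\
interval poset $\cI(P)$ & $(X,Y)$ & $X\supseteq X'$ and $Y\subseteq Y'$
\end{tabular}
\end{center}
A convex polytope \emph{realizes} a poset if its nonempty faces form that poset.
\end{definition}

These orders are the ones induced from $\cJ(P)$. Indeed, by Lemma~\ref{graft}(c), a relation $X\supseteq X'$ lifts by using the components of both sets for $\pi$ and those of $X'$ for $\pi'$. A relation $Y\subseteq Y'$ lifts in the same way.

\begin{example}
If $P$ is a chain, then pipes are intervals of leaves and painted pipings are painted trees. Red pipes are painted nodes, blue pipes are unpainted nodes, and purple pipes are branching nodes at which the paint ends. Hence $\CK(P)$ is the composihedron $\CK(n)$ of \cite{compo}.
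\end{example}

\section{Vertex combinatorics}\label{four}

\begin{lemma}\label{count}\
\begin{enumerate}
\item[(a)] A piping inside a closed set $Y$ has at most $\rk Y$ members. If it has that many, it contains every component of $Y$.
\item[(b)] List a piping $B_1,\dots,B_m$ so that each pipe follows those inside it. Then the sets $B_1\cup\dots\cup B_j$ form a strictly increasing chain of closed sets, and $B_j$ is a component of the $j^{th}$ one.
\end{enumerate}
\end{lemma}
\begin{proof}
An $s$-element set has at most $s-1$ subsets of size at least two that are pairwise nested or disjoint, and equality requires the whole set to be among them. Summing over the blocks gives (a). In (b), each earlier pipe is properly inside $B_j$ or shares no element with it. The maximal ones inside $B_j$ share no elements with each other, so they do not cover the edges of the connected set $B_j$.
\end{proof}

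A painted piping is \emph{binary} if it has $n-1$ pipes and none is purple. By Lemmas~\ref{graft}(c) and~\ref{count}(b), the binary painted pipings are obtained as follows. Choose a maximal chain of closed sets and a member $X$ of it. Take all components of members of the chain, and color those inside $X$ blue and the others red.

Each pipe $B$ then appears at one step of the chain, by the merging of two blocks $B'$ and $B''$. These are the largest pipes or single elements properly inside $B$. The edges added at that step are those joining $B'$ to $B''$. We call this set the \emph{seam} $B^\circ$. For a chain, a seam is the single gap between leaves that belongs to a node of a binary tree.

\section{Convex hull realizations}\label{five}

\begin{definition}
Let $F$ be a real function on the nonempty connected subsets of $E$. Extend it to all subsets by summing over components, so that $F(\emptyset)=0$. We call $F$ a \emph{weight} if:
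\begin{enumerate}
\item[(W1)] $F(\{e\})>0$ for every edge $e$;
\item[(W2)] $F(B)+F(Z\cap Z')>F(Z)+F(Z')$ whenever a connected set $B$ is the union of proper subsets $Z$ and $Z'$;
\item[(W3)] $F(B)>2F(Z)$ whenever $B$ is connected, contains a cycle, and $Z\subsetneq B$.
\end{enumerate}
\end{definition}

Every poset has a weight. We may take $F(B)=3^{|B|}$, where $|B|$ counts edges, since then $F(Z)\le F(B)/3$ for all $Z\subsetneq B$.

Given a binary painted piping $\pi$, let $M_F(\pi)$ be the point $x\in V$ such that, for each pipe $B$ of $\pi$,
$$
x(B^\circ)=\begin{cases}0&\text{if $B$ is blue,}\\ F(B)-F(B')-F(B'')&\text{if $B$ is red.}\end{cases}
$$
Here a single element has $F=0$. We shall see that there is exactly one such point.

\begin{theorem}\label{main}
For every finite connected poset $P$ and every weight $F$, the convex hull of the points $M_F(\pi)$ realizes $\CK(P)$. These points are its vertices, and it is equal to
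$$K_F=\{x\in C\ :\ x(E\setminus Z)\le F(E)-F(Z)\text{ for all }Z\subseteq E\}.$$
Only the inequalities with $Z$ closed are needed.
\end{theorem}

\begin{example}
Let $P$ be the chain $0<1<\dots<n-1$, and let $w_0,\dots,w_{n-1}$ be positive. Put $F(B)=\sum w_aw_b$, summed over the pairs $a<b$ of elements of $B$. In (W2) each pair is counted at least as often on the left as on the right, and the two ends of $B$ are counted only on the left. Condition (W3) is vacuous. The coordinate of a red node is the total weight on its left branch times the total weight on its right branch. So Theorem~\ref{main} contains the main theorem of \cite{compo}, including its weighted form.
\end{example}

\begin{remark}
Take all $w_a=1$ and $q<1$. Then $F(Z)-q|Z|$ is again a weight. Translating its polytope by $(q,\dots,q)$ shows that the lower facets $x_k=0$ may be replaced by $x_k=q$, as conjectured in \cite[Section 6]{compo}.
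\end{remark}

\begin{example}
Let $P$ be the diamond $s<a,b<t$, with coordinates $(x_{sa},x_{at},x_{sb},x_{bt})$ and $F(B)=3^{|B|}$. Up to exchanging $a$ with $b$ and $s$ with $t$, the points are
\begin{center}
\begin{tabular}{lll}
no red pipe: & $(0,0,0,0)$\\
one red pipe: & $(0,36,0,36)$ & $(0,\frac{75}2,\frac{75}2,0)$\\[2pt]
two red pipes: & $(0,39,6,33)$ & $(0,39,36,3)$\\[2pt]
three red pipes: & $(3,\frac{75}2,6,\frac{69}2)$ & $(3,\frac{75}2,\frac{75}2,3)$.
\end{tabular}
\end{center}
They span a $3$-polytope with $19$ vertices, $4$ lower facets and $9$ upper facets.
\end{example}

For the cubeahedron we regard pipes as sets of elements, and write $\#B$ for the number of elements. Let $\dn S$ be the lower set generated by $S\subseteq P$, and put $S^-=\dn S\setminus S$. If $S$ is convex, then $S^-$ is a lower set. We work in the cone
$$C^\vee=\{\eta\in\R^P\ :\ \eta(P)=0,\text{ and }\eta(I)\ge0\text{ for every lower set }I\},$$
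and we abbreviate $\xi(S)=\sum_{p\in S}\eta(\dn p)$.

\begin{theorem}\label{cube}
For every finite connected poset $P$, the cubeahedron $\CB(P)$ is realized by the set of $\eta\in C^\vee$ such that, for every pipe $B$,
$$\xi(B)\le 15^{\#B-1}\bigl(1+\xi(B^-)+\eta(\dn B)\bigr).$$
\end{theorem}

Finally, let $\Lambda_M$ be the poset of vertices and edges of the complete graph on $M$ vertices, with each edge placed below its two ends.

\begin{theorem}\label{no}
For all sufficiently large $M$, no convex polytope realizes $\cI(\Lambda_M)$. The same holds for every poset that contains $\Lambda_M$ as a pipe. In particular, Stanley's order polytope of $\Lambda_M$ has no antiprism.
\end{theorem}

\section{Proof of Theorem~\ref{main}}\label{six}

Apply (W2) within each component of $Z\cup Z'$. We find that
\begin{equation}\label{super}
F(Z\cup Z')+F(Z\cap Z')\ge F(Z)+F(Z'),
\end{equation}
with equality only if each component of $Z\cup Z'$ is a component of $Z$ or of $Z'$. Together with (W1), this shows that $F$ is strictly increasing. So $K_F$ contains the origin. It is bounded because of the inequality for $Z=\emptyset$.

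For $x\in K_F$ put $\psi(Z)=x(Z)-F(Z)$. This function is additive over components, and the inequalities of $K_F$ say that it is minimized at $E$. Call $Z$ \emph{tight} if $\psi(Z)=\psi(E)$. The \emph{type} of $x$ is the pair $(X,\cU)$, where $X$ is its zero set and $\cU$ is the family of tight sets. The faces of $K_F$ correspond to the types that occur, ordered by reverse inclusion. We must show that these types are exactly the elements of $\CK(P)$.

\begin{lemma}\label{type}
The tight sets of a point of $K_F$ are closed and contain its zero set. Their unions and intersections are tight. The type of the point belongs to $\CK(P)$.
\end{lemma}
\begin{proof}
Let $Z$ be tight. For $e\notin Z$ we have $x_e\ge F(Z\cup\{e\})-F(Z)>0$, so $X\subseteq Z$.

Suppose that $Z$ has a bad cycle $\gamma$. Let $B$ be the component of $Z\cup\gamma$ containing $\gamma$, and put $Z_0=Z\cap B$. Comparing $Z$ with $Z\setminus B$ and with $Z\cup B$ gives $\psi(Z_0)\le0$ and $\psi(Z_0)\le\psi(B)$. By (W3),
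$$x(Z_0)\le F(Z_0)<F(B)-F(Z_0)\le x(B\setminus Z_0).$$
But $B\setminus Z_0$ consists of forward edges of $\gamma$, while $Z_0$ contains all its backward edges. Since $x\ge0$ has equal sums over the forward and the backward edges, this is impossible. So $Z$ is closed.

If $Z$ and $Z'$ are tight, then \eqref{super} and minimality force $Z\cup Z'$ and $Z\cap Z'$ to be tight, with equality in \eqref{super}. Let $Y$ be the least tight set, and let $\cN$ be the set of components of tight sets. The components of $Y$ are minimal in $\cN$. If $B$ is a component of a tight set $Z$, additivity gives
$$\psi(B\cup Y)+\psi((Z\setminus B)\cup Y)=\psi(Z)+\psi(Y).$$
So $B\cup Y$ is tight, and $B$ is one of its components. It follows that the tight sets are precisely the unions of members of $\cN$ that contain $Y$.

Suppose that $B_1,B_2\in\cN$ share an element. The component of $B_1\cup B_2\cup Y$ containing them is a component of $B_1\cup Y$ or of $B_2\cup Y$. It therefore equals $B_1$ or $B_2$, so the two are nested. Any union $Z$ of members of $\cN$ is now a union of components of the closed set $Z\cup Y$, and so is closed. Thus $\cN$ is a piping. Since $X$ is a closed subset of $Y$, Lemma~\ref{graft}(b) shows that $(X,\cU)\in\CK(P)$.
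\end{proof}

\begin{lemma}\label{greedy}
Let $E=Z_0\supset Z_1\supset\dots\supset Z_m$ be a saturated chain of closed sets. There is a unique $v\in V$ that vanishes on $Z_m$ and satisfies
$$v(Z_{j-1}\setminus Z_j)=F(Z_{j-1})-F(Z_j)\qquad(1\le j\le m).$$
It is a vertex of $K_F$. Its zero set is $Z_m$, and every $Z_j$ is tight.
\end{lemma}
\begin{proof}
The space $V_j$ of vectors of $V$ vanishing on $Z_j$ has dimension $j$. The functional $\ell_j(x)=x(Z_{j-1}\setminus Z_j)$ vanishes on $V_{j-1}$ but not on $V_j$. So $\ell_1,\dots,\ell_m$ are coordinates on $V_m$, and $v$ exists and is unique. It suffices to find a point of $K_F\cap V_m$ at which all the $Z_j$ are tight. Such a point must be $v$, it is a vertex by uniqueness, and its zero set is $Z_m$ by Lemma~\ref{type}.

For $m=0$ take the origin. Otherwise let $v'$ be the point for the chain ending at $Z_{m-1}$. Choose $z\in V_m$ with $\ell_j(z)=0$ for $j<m$ and $\ell_m(z)=1$. Modulo $V_{m-1}$, the vector $z$ is a positive multiple of a point of $C$. Hence $z_e\ge0$ on $Z_{m-1}$.

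Let $x$ be the last point of $K_F$ on the ray $v'+tz$, $t\ge0$. The sets $Z_0,\dots,Z_{m-1}$ are still tight at $x$, so $x_e>0$ outside $Z_{m-1}$. The ray is therefore not stopped by an inequality $x_e\ge0$. It is stopped by a tight set $Z$ with $z(E\setminus Z)>0$.

For $j<m$ the set $(Z\cap Z_{j-1})\cup Z_j$ is tight, hence closed, hence equal to $Z_j$ or $Z_{j-1}$. So $Z$ contains all or none of $Z_{j-1}\setminus Z_j$. If $Z$ contained $Z_{m-1}$, we would get $z(E\setminus Z)=0$. Thus $Z\cap Z_{m-1}$ is a tight proper subset of $Z_{m-1}$. It is closed and contains $Z_m$, on which $x$ vanishes. It therefore equals $Z_m$, and $Z_m$ is tight at $x$.
\end{proof}

Extend the chain to a maximal one, and let $\pi$ be the binary painted piping with blue part $Z_m$. The successive differences of the chain are the seams of $\pi$, so the sums over the seams are coordinates on $V$. Hence $M_F(\pi)$ is well defined and equals $v$. Every binary painted piping arises in this way.

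\begin{proof}[Proof of Theorem~\ref{main}]
Let $(X,\cU)\in\CK(P)$. Let $Y$ be the least member of $\cU$, and let $\cN$ be the set of components of members of $\cU$. The purple pipes are the components of $Y$ that are not components of $X$.

By Lemma~\ref{count}(b) there is a saturated chain from $E$ down to $X$ in which every member of $\cN$ appears as a component. Let $v$ be its vertex, and let $\cN_v\supseteq\cN$ be the piping of components of the tight sets of $v$. Let $\cR$ consist of the members of $\cN_v$ other than the components of $X$.

The functionals $x(B)$, for $B\in\cR$, are independent on the vectors of $V$ that vanish on $X$. To see this, take for each $B\in\cR$ a point of $C$ whose zero set is the union of the members of $\cN_v$ not containing $B$. This point vanishes on $X$, and its sum over $A\in\cR$ is positive exactly when $A\supseteq B$. These sums form a triangular matrix.

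We can therefore choose $z\in V$, vanishing on $X$, such that for $B\in\cR$
$$z(B)=-(\text{number of purple pipes contained in }B)+\begin{cases}0&\text{if }B\in\cN,\\1&\text{if }B\notin\cN.\end{cases}$$
Let $Z$ be tight at $v$. Summing over its components gives $z(Z)\ge z(E)$. Equality holds exactly when $Z$ contains every purple pipe and has no component in $\cR\setminus\cN$. Since $Z\supseteq X$, this says that $Z\in\cU$. So for small $\varepsilon>0$ the point $v+\varepsilon z$ lies in $K_F$ and has type $(X,\cU)$.

With Lemma~\ref{type}, this shows that $K_F$ realizes $\CK(P)$. Every face contains one of the vertices $M_F(\pi)$, so there are no other vertices. The inequalities for sets that are not closed are never tight, and may be omitted.
\end{proof}

\section{Proof of Theorem~\ref{cube}}\label{seven}

The cone $C^\vee$ is dual to $C$, up to sign. So each of its points can be written as $\eta=\sum\lambda_{p\to q}(\mathbf 1_p-\mathbf 1_q)$, with a nonnegative \emph{flow} $\lambda$ on $E$. For a lower set $I$, the number $\eta(I)$ is the total flow on the edges leaving $I$. Every edge starting at $p$ leaves $\dn p$, so
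\begin{equation}\label{flow}
\text{the total flow on the edges starting in $S$ is at most $\xi(S)$.}
\end{equation}
The faces of $C^\vee$ correspond to the closed sets $Y$, and have dimension $\rk Y$. The point $\eta$ is relatively interior to the face for which $Y$ consists of the edges that leave no lower set $I$ with $\eta(I)=0$.

Put $\kappa_m=15^{m-1}$ and $t_B=1+\xi(B^-)+\eta(\dn B)$. The inequalities of the theorem read $\xi(B)\le\kappa_{\#B}\,t_B$, and they hold automatically when $B$ is a single element. They define a polytope, because the inequality for $B=P$ bounds the whole flow. Fix a point $\eta$ of this polytope. Call a pipe \emph{tight} if its inequality is an equality. A set \emph{splits} $B$ if it contains some but not all elements of $B$.

\begin{lemma}\label{split}
If $B$ is tight and a lower set $I$ splits $B$, then $\eta(I)>t_B$.
\end{lemma}
\begin{proof}
We first show that any lower sets $J\subsetneq J'$ satisfy
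\begin{equation}\label{layer}
\xi(J'\setminus J)\le\kappa_{\#(J'\setminus J)}\bigl(1+2\xi(J)+\eta(J')\bigr).
\end{equation}
Each connected component $A$ of the subposet $J'\setminus J$ is convex, and $A^-\subseteq J$. An edge leaving $\dn A$ either starts in $J$ or leaves $J'$. By \eqref{flow}, $t_A\le1+2\xi(J)+\eta(J')$. Summing the inequalities for all $A$ gives \eqref{layer}.

Now write $t=t_B$ and suppose that $\eta(I)\le t$. The set $J=B^-\cup(I\cap B)$ is a lower set. An edge leaving it starts in $B^-$, or leaves $\dn B$, or leaves $I$. So $\eta(J)\le2t$. Let $a=\#(I\cap B)$ and $b=\#(B\setminus I)$. Applying \eqref{layer} to $B^-\subset J$ and then to $J\subset\dn B$ gives
$$\xi(I\cap B)\le4\kappa_at,\qquad \xi(B\setminus I)\le\kappa_b(2t+8\kappa_at).$$
Hence $\xi(B)\le14\kappa_a\kappa_bt<\kappa_{a+b}t$, and $B$ is not tight.
\end{proof}

The \emph{type} of $\eta$ is now the pair $(\cL,Y)$, where $\cL$ is the set of tight pipes and $Y$ is the closed set described above. Again the faces correspond to the types that occur, with the order of Definition~\ref{quot}.

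\begin{lemma}
Every type belongs to $\CB(P)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{split}, no lower set with $\eta(I)=0$ splits a tight pipe. So the edges of the tight pipes lie in $Y$.

Both $\eta(\dn B)$ and $\eta(B^-)$ are less than $t_B$, the second by \eqref{flow}. Suppose that tight pipes $A$ and $B$ meet without being nested. Then $\dn B$ or $B^-$ splits $A$, which gives $t_A<t_B$. By symmetry $t_B<t_A$, a contradiction.

Suppose that contracting some disjoint tight pipes creates a directed cycle. Since pipes are convex, we obtain a cyclic sequence $B_1,\dots,B_r$ of these pipes, with $r\ge2$, in which each $B_j$ meets $\dn B_{j+1}$. Take $r$ minimal. If $B_j\subseteq\dn B_{j+1}$, then $B_{j-1}$ meets the lower set $B_{j+1}^-$. This is impossible for $r=2$, and it shortens the sequence for $r>2$. So $\dn B_{j+1}$ splits $B_j$, and $t_{B_j}<t_{B_{j+1}}$ all the way around, which is absurd. Thus $\cL$ is a piping inside $Y$.
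\end{proof}

\begin{proof}[Proof of Theorem~\ref{cube}]
Consider a vertex of type $(\cL,Y)$. The equations for $\cL$ determine it within the span of the face $Y$. By Lemma~\ref{count}(a), we have $|\cL|=\rk Y$, these equations are independent on that span, and $\cL$ contains the components of $Y$.

It follows that $(\cL',Y')$ occurs as a type whenever $\cL'\subseteq\cL$ and $Y'\supseteq Y$ is closed. Indeed, take a vector relatively interior to the face $Y'$. By adding a vector from the span of the face $Y$, we can make it preserve the equations for $\cL'$ and relax those for $\cL\setminus\cL'$. A small step from the vertex in this direction has the required type.

Let $\emptyset=Y_0\subset\dots\subset Y_m$ be a saturated chain of closed sets, and let $\cL_j$ consist of the $j$ pipes that are components of $Y_1,\dots,Y_j$. We claim that $(\cL_j,Y_j)$ is the type of a vertex. For $j=0$ this is the origin. Given the claim for $j-1$, there is a face of type $(\cL_{j-1},Y_j)$ that properly contains that vertex. Let $(\cL,Y)$ be the type of another vertex of this face. Then $\cL\supseteq\cL_{j-1}$ and $Y_{j-1}\subseteq Y\subseteq Y_j$. If $Y=Y_{j-1}$, counting gives $\cL=\cL_{j-1}$, which is the old vertex. So $Y=Y_j$, and then $\cL=\cL_j$ by the first paragraph.

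By Lemma~\ref{count}(b), every piping $\cL$ is contained in some such $\cL_m$ with $Y_m=\bigcup\cL$. Hence every element of $\CB(P)$ occurs as a type.
\end{proof}

\section{Proof of Theorem~\ref{no}}\label{eight}

If $B$ is a pipe of $P$, then $\cI(B)$ is the part of $\cI(P)$ below $(\emptyset,B)$. So a realization of $\cI(P)$ has a face realizing $\cI(B)$. Now $\Lambda_M$ is a pipe of $\Lambda_{M+1}$. It is also a pipe of the poset obtained by adjoining a least and a greatest element, whose order cone is the cone over Stanley's order polytope of $\Lambda_M$. It is therefore enough to refute the following assumption, which we make for the rest of the section:
$$\text{$\cI(\Lambda_M)$ is realized by a polytope for every $M\ge4$.}$$

\subsection{From a polytope to a multilinear form}
Let $C\subset V$ be the order cone of $\Lambda_M$. Its dual $C^*\subset V^*$ has one ray for each ordered pair of distinct vertices $p,q$ of the complete graph, generated by the functional $h(p)-h(\{p,q\})$.

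\begin{lemma}\label{rigid}
Every combinatorial equivalence from $C^*$ to a pointed polyhedral cone is induced by a linear isomorphism of their spans.
\end{lemma}
\begin{proof}
Let $s_{pq}$ generate the corresponding rays of the other cone. Three vertices $p,q,r$ give a face with six rays and dimension five. These rays have one linear dependence, whose signs are determined by the face lattice. It is positive on $s_{pq},s_{qr},s_{rp}$ and negative on the other three.

Four vertices give a face with twelve rays and dimension nine. So the four dependences of their triangles satisfy a linear relation. Each pair of vertices lies in exactly two of the triangles, so the relation involves all four. Thus the four dependences can be scaled to agree, up to sign, on common pairs.

We may therefore rescale the generators so that every triangle dependence is a positive combination of $z_{pq},z_{qr},z_{rp}$, where $z_{pq}=s_{pq}-s_{qp}$. For $p\ge3$, rescale the pairs $\{1,p\}$ and $\{2,p\}$ so that the triangle $12p$ has equal coefficients. In the quadruple $12pq$ all pairs other than $\{p,q\}$ then have the same coefficient, and we rescale $\{p,q\}$ to match.

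With $H_1=0$ and $H_p=z_{p1}$, we now have $z_{pq}=H_p-H_q$ for all $p,q$. So $H_{\{p,q\}}=H_p-s_{pq}$ is well defined. The assignment $h(\cdot)-h(1)\mapsto H_{(\cdot)}$ is a linear map sending the generators of $C^*$ to the $s_{pq}$. It is an isomorphism because the dimensions agree.
\end{proof}

\begin{lemma}\label{form}
Let $Q$ be a poset with at least four elements and a least element $\hat0$, and let $k\ge2$. There is a multilinear form $T$ in $2k-1$ vectors of $\R^{Q\setminus\{\hat0\}}$, alternating in the first $k-1$ and in the last $k$, with the following property. Let $B_0\ni\hat0,B_1,\dots,B_k$ be the blocks of a closed set of $Q$, and let $g_i$ be the indicator vector of $B_i$. Then the numbers
\begin{equation}\label{xi}
y_i=(-1)^{i-1}\,T(g_1,\dots,\widehat{g_i},\dots,g_k;\ g_1,\dots,g_k)\qquad(1\le i\le k)
\end{equation}
satisfy $y_i<y_j$ whenever an edge runs from $B_i$ to a different block $B_j$. Moreover $T$ is invariant under the automorphisms of $Q$.
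\end{lemma}
\begin{proof}
Put $M=\#Q$, and let $W$ realize $\cI(\Lambda_M)$. Every facet of $W$ contains one of the vertices $(E,E)$ and $(\emptyset,\emptyset)$. The tangent cones at these vertices are combinatorially equivalent to $C$ and $C^*$. Apply Lemma~\ref{rigid} to the dual of the first and to the second. We may then assume that
$$W=\{w\in C\ :\ b-\beta(w,\cdot)\in C^*\}$$
for a linear form $b$ and a bilinear form $\beta$ on $V$, not necessarily symmetric.

For a face $G$ of $C$ with closed set $Y$, let $w_G$ be the vertex $(Y,Y)$. Its incidences with the facets say that $w_G$ is relatively interior to $G$, and that $b-\beta(w_G,\cdot)$ vanishes on $G$ and is positive on the rays of $C$ outside $G$.

The determinant of $\beta$ on the span of $G$ is positive. We see this by induction on $\dim G$. Let $G'$ be a facet of $G$, and put $z=w_G-w_{G'}$. Then $\beta(z,\cdot)$ vanishes on $G'$. Choose $r$ on a ray of $G$ outside $G'$ so that $z-r$ lies in the span of $G'$. Then
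$$\beta(z,z)=\beta(z,r)=b(r)-\beta(w_{G'},r)>0.$$
Adjoining $z$ to a basis for the span of $G'$ multiplies the determinant by this number.

Now identify the vertices of the complete graph with $Q$, and regard $V$ as the functions $h$ on $\Lambda_M$ with $h(\hat0)=0$. Extend $g\in\R^{Q\setminus\{\hat0\}}$ to $\tilde g\in V$ by giving $\{p,q\}$ the value $g(p)$ if $q$ covers $p$, and the value $0$ if neither covers the other. Let $f_1,\dots,f_s$ be the indicator functions of the pairs of the second kind. Define $T(u_1,\dots,u_{k-1};u'_1,\dots,u'_k)$ to be the determinant obtained by evaluating the forms
$$b,\ \beta(\tilde u_1,\cdot),\dots,\beta(\tilde u_{k-1},\cdot),\ \beta(f_1,\cdot),\dots,\beta(f_s,\cdot)$$
on the vectors $\tilde u'_1,\dots,\tilde u'_k,f_1,\dots,f_s$.

Given the blocks, let $G$ be the face of $C$ defined as follows. For every edge $p\to q$ of $Q$ we impose $h(\{p,q\})=h(p)$, and if the edge lies within a block we also impose $h(\{p,q\})=h(q)$. The span of $G$ has basis $\tilde g_1,\dots,\tilde g_k,f_1,\dots,f_s$. By Cramer's rule, $y_i$ is the coefficient of $\tilde g_i$ in $w_G$, multiplied by the positive determinant of $\beta$ in this basis. Since $w_G$ is relatively interior to $G$, the required inequalities hold. They survive when $T$ is averaged over the automorphisms of $Q$.
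\end{proof}

\subsection{Switches}
Fix $k=150$, and let $N\ge k$. For each $l\in\{1,\dots,k-1\}$ take $N$ \emph{switches} with \emph{tail} $l$. No switch has tail $k$.

We build disjoint trees $S_1,\dots,S_k$. Each consists of a hub and some \emph{legs}, which are paths of length two from the hub to a \emph{tip}. A switch $c$ has one leg in every $S_j$, with tip $v_{cj}$. It has one further leg, with tip $u_c$, in the tree of its tail.

Let $Q$ be the poset $\Lambda$ of the complete graph on all vertices of these trees, with a least element $\hat0$ adjoined. We call the vertices and edges of this complete graph \emph{cells}. Let $T$ be the form of Lemma~\ref{form}. It is invariant under all permutations of the vertices.

A \emph{setting} $\sigma$ gives each switch a position in $\{1,\dots,k\}$. A switch \emph{rests} if its position is its tail. Otherwise it contributes an \emph{arc} from its tail to its position. Let $B_l$ consist of the cells of $S_l$, together with the edges
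$$e_c=\{u_c,v_{c,\sigma(c)}\}$$
of the switches $c$ with tail $l$. Let $B_0$ consist of $\hat0$ and all remaining edges. Define $y_i(\sigma)$ by \eqref{xi}. Each $B_l$ is connected in $Q$, and nothing outside $B_0$ lies below an element of $B_0$. The edges of $Q$ between the other blocks follow the arcs. Hence
\begin{equation}\label{sort}
\text{if the arcs of $\sigma$ form no directed cycle, then $y_i(\sigma)<y_j(\sigma)$ for each arc $i\to j$.}
\end{equation}

Let $J$ be a set of switches, each with a chosen \emph{head} different from its tail. For $J'\subseteq J$, let $\sigma_{J'}$ put the switches of $J'$ at their heads and rest all others. The difference
$$D_i(H)=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}\,y_i(\sigma_{J'})$$
depends only on the multigraph $H$ of arcs of $J$, because switches with the same tail may be permuted. If $\sigma$ has $a_\alpha$ copies of the arc $\alpha$, and $H$ has $H_\alpha$ copies, M\"obius inversion gives
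\begin{equation}\label{newton}
y_i(\sigma)=\sum_H D_i(H)\prod_\alpha\binom{a_\alpha}{H_\alpha}.
\end{equation}

\begin{lemma}\label{ident}
If $H$ has at least $k$ arcs, then $D_i(H)=0$. If $H$ has $k-2$ or $k-1$ arcs, then the following hold, where all chosen vertices are different from $i$ and $k$.
\begin{enumerate}
\item[(a)] If four vertices each meet only one arc, and it is incoming, then $D_i(H)=0$.
\item[(b)] Suppose that four vertices each meet only one arc, and that it is outgoing and does not end at $k$. For a subset $A$ of these vertices, form $H_A$ by redirecting their arcs to $k$. Then $\sum_A(-1)^{|A|}D_i(H_A)=0$.
\item[(c)] Suppose that $H$ has seven vertex-disjoint paths $o\to p\to q\to r$ in which $p$ and $q$ meet no other arcs. Form $H_\omega$ by choosing one of three options on each path:
$$
\begin{array}{ll}
\text{keep:}& o\to p\to q\to r,\\
\text{reverse:}& o\to p\leftarrow q\to r,\\
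\text{bypass:}& o\to q\to r\ \text{ and }\ p\to k.
\end{array}
$$
Then $\sum_\omega(-1)^{\text{number of bypasses}}\,D_i(H_\omega)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the $2k-1$ arguments in \eqref{xi} \emph{slots}. Every block $l\ne i$ has two slots, one in each alternating group. A \emph{sample} fills each slot of each block $l$ with a cell of $S_l$ or with a symbol $e_c$, where $c$ has tail $l$. The set of samples does not depend on the setting. By multilinearity, $(-1)^{i-1}y_i(\sigma)$ is the sum of the values of $T$ on the samples.

Consider the difference between two positions $j,j'$ of a switch $c$. A \emph{mark} of $c$ is a cell of one of the trees that contains $v_{cj}$ or $v_{cj'}$. It is of one of two \emph{kinds}: the tip itself, or the last edge of the leg. If a sample does not contain $e_c$, its difference is zero. If it contains no mark, its difference is again zero, by the transposition of the two tips.

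So a sample contributes to $D_i(H)$ only if it contains $e_c$ and a mark of $c$ for every $c\in J$. We keep only such samples, and reserve two such slots for each $c$. This is impossible with $k$ or more arcs. With at least $k-2$ arcs it leaves at most three \emph{spare} slots.

(a) The slots reserved for $c$ lie in its tail and head blocks, and $e_c$ lies in the tail block. So each of the four blocks has a spare slot, and no sample remains.

(b) For each of the four switches, the alternating sum takes the difference between its head and $k$. Its marks then lie outside its tail block. Again each of the four blocks has a spare slot.

(c) Assign four switches to each path: one with tail $o$, one with tail $p$, and two with tail $q$. Each option uses three of them. The symbol $e_c$ and the cells of the legs of $c$, other than hubs, \emph{belong} to $c$. Expand the sum into terms indexed by $\omega$ and a sample. Call a path \emph{clean} in a term if exactly six slots hold entries belonging to its switches, and these include the four slots of $p$ and $q$.

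A spare slot can spoil at most two paths, one through its entry and one through its block. So every term has a clean path. Group the terms by the following data: the first clean path, the set of its six slots, the entries in all other slots, and the options on all other paths. These data determine which other paths are clean. A group therefore consists of all ways to choose the option on this path and to fill its six slots with the symbol and one mark of each of the three switches used. We show that each group sums to zero.

Write $e_1,m_1$ for the symbol and the mark of the arc leaving $o$. Write $e_3,m_3$ for those of $q\to r$, and $e_2,m_2$ for those of the remaining arc. Fix the kinds of the three marks. The cells $e_\nu$ and $m_\nu$ share no vertex with any other entry of the sample. The difference over their switch is
$$\pm(\text{value when $e_\nu$ touches $m_\nu$}\ -\ \text{value when it does not}),$$
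with the plus sign if the mark is in the head block and the minus sign if it is in the tail block. By the invariance of $T$, the term is thus the product of these three signs, the sign of the option, and a number $\Theta$ that depends only on how $e_1,m_1,e_2,m_2,e_3,m_3$ are placed in the six slots. Exchanging two of them within one alternating group changes the sign of $\Theta$.

Two of the six lie outside the blocks $p$ and $q$. One is $e_1$, in block $o$. The other cannot be $m_2$: that would require a bypass, and then only $e_2$ could lie in block $p$. So it is $m_1$ or $m_3$. Fix the contents of these two outer slots.

Suppose first that $m_1$ lies in block $o$. Then block $q$ holds $e_3,m_3$ and block $p$ holds $e_2,m_2$. This excludes the reverse option. Keep and bypass allow the same placements, with all three marks in tail blocks, and their terms cancel.

Suppose instead that $m_3$ lies in block $r$. The contents of the blocks $p$ and $q$ are then forced:
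$$
\begin{array}{l|cc}
 & p & q\\ \hline
\text{keep} & m_1,\ e_2 & m_2,\ e_3\\
\text{reverse} & m_1,\ m_2 & e_2,\ e_3\\
\text{bypass} & e_2,\ m_2 & m_1,\ e_3
\end{array}
$$
The total sign is positive in each row; in the last row, the sign of the bypass cancels that of $m_2$. The rows are the three ways to divide four objects into two pairs. Fix which two of the objects go into the first alternating group. Exactly two rows separate these objects, and each of them gives one placement. As their pairings differ, the two placements differ by an exchange in exactly one of the two groups. So they cancel.
\end{proof}

\subsection{The contradiction}
\begin{proof}[Proof of Theorem~\ref{no}]
Call a multigraph on $\{1,\dots,k\}$ \emph{allowed} if it has no directed cycle and no arc leaving $k$. Consider the numbers $D_j(H)-D_i(H)$, for $i,j<k$ and allowed $H$ with at most $k-1$ arcs. This index set is finite and independent of $N$. The numbers are not all zero, by \eqref{sort} and \eqref{newton} for a setting with the single arc $1\to2$. Divide them by their largest absolute value, and pass to a convergent subsequence as $N\to\infty$.

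The limits $\delta_{ij}(H)$ are not all zero, and $\delta_{ij}+\delta_{jl}=\delta_{il}$. They satisfy (a), (b) and (c) of Lemma~\ref{ident} whenever the chosen vertices avoid $i$ and $j$; the modifications made there keep a multigraph allowed. For every allowed multigraph $(a_\alpha)$ containing an arc $i\to j$, they also satisfy
\begin{equation}\label{weak}
\sum_H\delta_{ij}(H)\prod_\alpha\binom{a_\alpha}{H_\alpha}\ge0.
\end{equation}
Let $d$ be the largest number of arcs of an $H$ for which some $\delta_{ij}(H)$ is nonzero.

Call $H$ \emph{stacked} if $\{1,\dots,k-1\}$ divides into nonempty sets $A_0$ and $A_1$, with a directed path from every vertex of $A_0$ to every vertex of $A_1$. We claim:
\begin{equation}\label{stack}
\text{if $H$ is allowed, has $d$ arcs and is not stacked, then all $\delta_{ij}(H)$ vanish.}
\end{equation}
Order $\{1,\dots,k-1\}$ by the directed paths of $H$, and let $i,j$ be incomparable. Choose nonnegative integers $a_\alpha$ supported on the arcs of $H$. Apply \eqref{weak} to the multigraph with $Ra_\alpha$ copies of each $\alpha$ and one further arc $i\to j$. Dividing by $R^d$ and letting $R\to\infty$ gives
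$$\sum_{H'\text{ with $d$ arcs}}\delta_{ij}(H')\prod_\alpha\frac{a_\alpha^{H'_\alpha}}{H'_\alpha!}\ \ge\ 0.$$
Using the arc $j\to i$ instead gives the opposite inequality. So this polynomial in the $a_\alpha$ vanishes, and $\delta_{ij}(H)=0$. The connected components of the incomparability graph of a poset are linearly ordered, each lying entirely below the next. As $H$ is not stacked, there is only one component. This proves \eqref{stack}.

Now fix $H$ with $d$ arcs and $\delta_{ij}(H)\ne0$. It is stacked. Let $z_0$ be maximal in $A_0$ and $z_1$ minimal in $A_1$. For each vertex of $A_0$ choose the first arc of a path from it to $z_1$. For each vertex of $A_1\setminus\{z_1\}$ choose the last arc of a path from $z_0$ to it. These $k-2$ arcs form a spanning tree of $\{1,\dots,k-1\}$. So $d\ge k-2$, and $H$ has at most one other arc.

Call $i,j,z_0,z_1$ and the ends of that other arc \emph{special}. There are at most six special vertices. Any other vertex of degree two in the tree has exactly one incoming and one outgoing arc in $H$.

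Suppose that the tree has at least $13$ leaves. Seven of them are not special, so four of those are all sinks or all sources. In the first case (a) gives $\delta_{ij}(H)=0$. In the second case, each $H_A$ with $A\ne\emptyset$ has a vertex joined only to $k$, and so is not stacked. Then (b) and \eqref{stack} give $\delta_{ij}(H)=0$.

Suppose that the tree has at most $12$ leaves. It then has at most $10$ vertices of degree greater than two. At least $127$ vertices have degree two, and they lie on at most $21$ paths. Among these vertices we can find $(127-3\cdot21)/4=16$ disjoint paths with four vertices each. Choose seven that avoid the special vertices. They are directed paths $o\to p\to q\to r$, and (c) applies to them.

If $\omega$ has a bypass, then $H_\omega$ has a vertex joined only to $k$, and is not stacked. Suppose that $\omega$ has no bypass but has a reversal $o\to p\leftarrow q\to r$. There is no directed path from $r$ to $o$ in $H_\omega$, since $H$ is acyclic and every reversed arc runs from a source to a sink. Also $o$ reaches only the sink $p$. Hence consecutive members of the list $q,o,r,p$ are incomparable. In a stacking all four would lie in the same part, whereas the source $q$ must lie in $A_0$ and the sink $p$ in $A_1$. So again $H_\omega$ is not stacked. By \eqref{stack}, the identity (c) reduces to $\delta_{ij}(H)=0$.

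In every case we have contradicted the choice of $H$. Thus some $\cI(\Lambda_M)$ is not realized by a polytope, and the theorem follows.
\end{proof}

\end{document}
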